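# A short proof of the structure theorem for four-dimensional Sklyanin algebras at torsion points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be the four-dimensional Sklyanin algebra attached to a point of finite order $n$ on a complex elliptic curve. S. P. Smith's theorem says that $A$ is finite over its center, is a maximal order, and has the same polynomial identities as $n\times n$ matrices. We give a short proof. We write Sklyanin's difference operators with rational coefficients and show that they embed $A$ in $n\times n$ matrices. One lemma about leading terms then gives the other two assertions. No line modules, fat points or homological algebra are used.

## 1. Introduction

Let $E=\mathbb C/\Lambda$ be an elliptic curve and let $\tau\in E$ satisfy $4\tau\neq0$. The Sklyanin algebra $A=A(E,\tau)$ has generators $x_0,x_1,x_2,x_3$ of degree one and six relations
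$$[x_0,x_\alpha]=\sqrt{-1}\,J_{\beta\gamma}\{x_\beta,x_\gamma\},\qquad [x_\alpha,x_\beta]=\sqrt{-1}\,\{x_0,x_\gamma\}. \tag{1.1}$$
Here $(\alpha,\beta,\gamma)$ runs over the cyclic permutations of $(1,2,3)$, and $\{x,y\}=xy+yx$. The $J_{\beta\gamma}$ are Sklyanin's constants [S1, §2.1]. We will not need their values.

**Theorem** ([S1, Theorem 1.1]). *If $\tau$ has order $n<\infty$, then $A$*

1. *is a finitely generated module over its center;*
2. *is a maximal order in its division ring of fractions;*
3. *satisfies exactly the same polynomial identities as $M_n(\mathbb C)$.*

### Earlier proofs

Smith [S1] uses the theory of line modules [LS] to show that $A$ satisfies the identities of $2n\times2n$ matrices. He obtains (2) from Levasseur's homological results [L] and Stafford's theorem on Auslander-regular rings [St], and deduces (1). Lowering $2n$ to $n$ takes the analysis of fat points in [S1, §§5–8].

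Smith and Tate [ST, Theorem 3.7] obtain (1) by lifting central elements from a twisted homogeneous coordinate ring of $E$, and they determine the center. Tate and Van den Bergh [TV] prove (1) for Sklyanin algebras of every dimension. Odesskii and Feigin [OF] also study the torsion case. Rains [R] proves related maximal order theorems for noncommutative ruled surfaces.

The most recent treatment of all three statements that I know is by Walton, Wang and Yakimov [WWY]. They take (1) from [ST] and (2) from [St]. Their proof that the PI degree is $n$ [WWY, Proposition 2.12] still relies on Smith's analysis of fat points.

Smith deduced (3) from an auxiliary assertion, [S1, Theorem 8.8(1)], that a specified localization $A[c^{-1}]$ is Azumaya. That assertion is false for even $n$; see the remark after [WWY, Proposition 2.12]. It is not part of the Theorem, and we neither use nor claim it.

### What is new

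The contribution is the proof, which treats odd and even $n$ together.

* Section 3 gives an explicit embedding of $A$ in $n\times n$ matrices over a commutative ring. The sharp statement (3) therefore comes first, without any classification of modules or determination of the center.
* Section 4 proves (2) by comparing orders of vanishing around a finite $\tau$-orbit. This replaces Auslander regularity and Stafford's theorem.
* Section 5 applies the same lemma to traces and obtains (1), without lifting central elements.

Several ingredients are borrowed. The operators in Section 3 are Sklyanin's [Sk], with the shifts rescaled and the spin treated as a variable, as in the Odesskii–Feigin "bosonization" [O]. The same operators give the action on line modules in [S1, §2.7]. Similar pole cancellations and top-coefficient calculations appear in Rains–Ruijsenaars [RR, §3]. Testing maximality on leading terms is a classical idea [VV]. Section 5 uses standard devices of Formanek and Razmyslov. Everything we need from these sources is proved below.

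## 2. Background

Let $\mathbb C(E)[t^{\pm1}]$ be the skew Laurent ring with $t f(p)=f(p+\tau)t$. For $f\in\mathbb C(E)^\times$, $m\ge0$ and $p\in E$, put
$$v_p(ft^m)=\operatorname{ord}_p f+\#\{k:\ 0\le k<m,\ \ p+k\tau\in E[2]\}.$$
Directly from this definition,
$$v_p(ft^m\cdot gt^l)=v_p(ft^m)+v_{p+m\tau}(gt^l). \tag{2.1}$$

Let $B_m$ consist of $0$ and those $ft^m$ with $v_p(ft^m)\geq0$ for all $p$. The functions $f$ occurring here form the Riemann–Roch space of a divisor of degree $4m$. The domain $B=\bigoplus_{m\ge0}B_m$ is the twisted homogeneous coordinate ring of $E$ attached to $\tau$ and the degree-four divisor $E[2]$.

We quote only the following basic description of $A$. It holds whether or not $\tau$ has finite order, and it is also the starting point of [S1] and [WWY].

**Fact** (Smith–Stafford [SS, §2, Corollary 3.9, Theorems 5.4 and 5.5]).

* *The ring $A$ is noetherian.*
* *There is a surjective graded homomorphism $A\to B$, written $a\mapsto\bar a$, with $\bar x_\alpha=\xi_\alpha t$. Up to order and nonzero constant factors, $\xi_0,\dots,\xi_3$ are the four quotients $\theta_{ab}(2p)/\theta_{11}(2p)$ of Jacobi theta functions, and $\xi_0=1$.*
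* *Its kernel is generated by two central elements $\Omega_1,\Omega_2$, which are linearly independent linear combinations of $x_0^2,x_1^2,x_2^2,x_3^2$.*

See [S2] for a recent account with explicit conventions. The only property of these theta quotients that we use is
$$\xi_\alpha(p+\omega)=\chi_\alpha(\omega)\,\xi_\alpha(p)\qquad(\omega\in E[2]), \tag{2.2}$$
where $\chi_0=1,\chi_1,\chi_2,\chi_3$ are the four distinct characters of $E[2]$. In particular, the $\xi_\alpha$ are linearly independent.

Choose a degree-preserving linear section $b\mapsto\tilde b$ of $A\to B$. By induction on degree, every $a\in A$ is a finite sum
$$a=\sum_{m,i,j\ge0}\tilde b_{mij}\,\Omega_1^i\Omega_2^j,\qquad b_{mij}\in B_m. \tag{2.3}$$

From general ring theory we use two textbook results.

* (Posner's theorem [MR, 13.6.5].) If a domain satisfies a polynomial identity and has center $Z$, then inverting the nonzero elements of $Z$ gives a finite-dimensional central division algebra over $\operatorname{Frac}Z$.
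* If $Q$ is a finite-dimensional central simple $F$-algebra, then the natural map $Q\otimes_FQ^{\mathrm{op}}\to\operatorname{End}_F(Q)$ is an isomorphism.

From now on $\tau$ has order $n<\infty$.

## 3. The matrix embedding

Let $K$ be the field of rational functions of $(u,w)\in E\times E$. We often omit $w$ from the notation. Let $R=K[T^{\pm1}]$ be the skew Laurent ring with
$$Tf(u,w)=f(u+\tau,w)\,T.$$
Using the Weierstrass function $\wp$ of $E$, put
$$\rho(u)=\frac{\wp(2u+\tau)-\wp(2w-\tau)}{\wp(2u+\tau)-\wp(\tau)}\in K,\qquad S=T^{-1}\rho\in R.$$
Since $\wp$ is even, we have
$$Sf(u)=f(u-\tau)S,\qquad TS=\rho(u),\qquad ST=\rho(u-\tau)=\rho(-u). \tag{3.1}$$

Recall that $\wp$ has degree two and that $2\tau\ne0$. Hence, for fixed general $w$, the function $\rho$ of $u$ has

* simple zeros where $w+u\in E[2]$ or $w-u-\tau\in E[2]$;
* simple poles where $u\in E[2]$ or $u+\tau\in E[2]$;

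and it has no other zeros or poles.

**Lemma 1.** *The formula*
$$\varphi(x_\alpha)=\xi_\alpha(w+u)\,T+\xi_\alpha(w-u)\,S$$
*defines a homomorphism $\varphi:A\to R$. The elements $\kappa_1=\varphi(\Omega_1)$ and $\kappa_2=\varphi(\Omega_2)$ are rational functions of $w$ alone, and they are linearly independent over $\mathbb C$.*

*Proof.* First define $\varphi$ on the free algebra. Let $r=\sum c_{\alpha\beta}x_\alpha x_\beta$ be either one of the six relations (1.1) or a nonzero linear combination of $\Omega_1,\Omega_2$. Put
$$r(p,q)=\sum c_{\alpha\beta}\,\xi_\alpha(p)\,\xi_\beta(q).$$
Since $r$ maps to zero in $B$, we have $r(p,p+\tau)=0$.

Expand $\varphi(r)$ using (3.1). The terms $r(w+u,w+u+\tau)T^2$ and $r(w-u,w-u+\tau)S^2$ vanish. What remains is
$$\varphi(r)=h(u)+h(-u),\qquad\text{where } h(u)=r(w+u,\,w-u-\tau)\,\rho(u).$$

All monomials $x_\alpha x_\beta$ occurring in $r$ have the same character $\chi=\chi_\alpha\chi_\beta$. This character is nontrivial for the six relations, and trivial for combinations of $\Omega_1,\Omega_2$. Since $\rho$ depends on $u$ only through $2u$, (2.2) gives
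$$h(u+\omega)=\chi(\omega)h(u)\qquad(\omega\in E[2]). \tag{3.2}$$

Fix a general $w$. The zeros of $\rho$ cancel the poles of $r(w+u,w-u-\tau)$. The pole of $\rho$ at $u=-\tau$ is cancelled because $r(w-\tau,w)=0$. By (3.2), $h$ is then regular on all of $-\tau+E[2]$. So $h$ has at most simple poles on $E[2]$, and no other poles.

The even function $h(u)+h(-u)$ cannot have a simple pole at $0$. By (3.2) it has no poles at all, so it is constant in $u$. If $\chi\neq1$, then (3.2) forces this constant to be zero. Thus $\varphi$ kills the relations (1.1).

Now let $r$ be a nonzero combination of $\Omega_1,\Omega_2$. Then $r(p,q)$ is symmetric, so $r(w,w-\tau)=0$. Hence $h$ is regular at $u=0$, and therefore everywhere. So $\varphi(r)=2h$ depends only on $w$. It is nonzero, because $r(p,q)\not\equiv0$ and $(u,w)\mapsto(w+u,w-u-\tau)$ maps onto $E\times E$. ∎

Let $z$ be a central indeterminate. Define a homomorphism $\Phi:A\to R[z]$ by $\Phi(a)=\varphi(a)z^d$ for $a\in A_d$.

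**Lemma 2.** *The map $\Phi$ is injective, and the expression (2.3) is unique.*

*Proof.* Both statements follow if we show that $\Phi$ does not kill a sum (2.3) whose coefficients $b_{mij}=f_{mij}t^m$ are not all zero.

The element $\varphi(x_\alpha)$ is $\xi_\alpha(w+u)T$ plus an element of $KT^{-1}$. Consequently, if $a\in A_m$ and $\bar a=ft^m$, then
$$\varphi(a)=f(w+u)\,T^m+(\text{lower powers of }T).$$

Choose a degree $d=m+2i+2j$ that occurs in the sum. Among the nonzero terms of that degree, take $m$ as large as possible, and put $k=(d-m)/2$. The coefficient of $T^mz^d$ in the image of the sum is
$$\sum_{i+j=k}f_{mij}(w+u)\,\kappa_1(w)^i\,\kappa_2(w)^j.$$
The variables $w+u$ and $w$ are independent, and $\kappa_1/\kappa_2$ is a nonconstant function of $w$. So this coefficient vanishes only if all the $f_{mij}$ in it vanish, contrary to the choice of $m$. ∎

**Proof of part (3).** Since $n\tau=0$, the subring $R_0=K[T^{\pm n},z]$ of $R[z]$ is commutative. The ring $R[z]$ is a free right $R_0$-module with basis $1,T,\dots,T^{n-1}$. Lemma 2 and left multiplication give embeddings
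$$A\hookrightarrow R[z]\hookrightarrow M_n(R_0).$$
As $\mathbb C$ is infinite, every identity of $M_n(\mathbb C)$ holds in $M_n(R_0)$, and hence in $A$.

For the converse, choose a coset $O$ of $\mathbb Z\tau$ in $E$ that is disjoint from $E[2]$. If $ft^m\in B$, then $f$ is regular on $O$. So $B$ acts on the $n$-dimensional space of functions $\psi:O\to\mathbb C$ by
$$(ft^m\cdot\psi)(p)=f(p)\,\psi(p+m\tau).$$
When $4m>n$, Riemann–Roch shows that the values of $f$ on $O$ can be prescribed arbitrarily. Letting $m$ run through all residues modulo $n$, we obtain all matrix units. Thus $M_n(\mathbb C)$ is a quotient of $B$, and hence of $A$. It therefore satisfies every identity of $A$. ∎

The ring $R[z]$ is a domain, so $A$ is a domain. Let $Z$ be the center of $A$ and let $F=\operatorname{Frac}Z$. By Posner's theorem, the ring of fractions of $A$ is $Q=AF$, a finite-dimensional central division algebra over $F$. Note that $A\cap F=Z$.

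## 4. Maximality

Let $X,Y$ be central indeterminates. Let $\Gamma$ be the multiplicative group of monomials
$$g=ft^mX^iY^j\qquad(f\in\mathbb C(E)^\times,\ \ m,i,j\in\mathbb Z).$$
The *weight* of $g$ is the triple $(m+2i+2j,\,m,\,i)$, and we order weights lexicographically. If $m\geq0$, put $v_p(g)=v_p(ft^m)$.

For $0\ne a\in A$, written uniquely as in (2.3), let $\operatorname{lt}(a)$ be the nonzero monomial $b_{mij}X^iY^j$ of greatest weight. The set of all such leading terms is
$$\Gamma^+=\{g\in\Gamma:\ m,i,j\ge0\ \text{ and }\ v_p(g)\ge0\text{ for all }p\}.$$
Their weights lie in the well-ordered set $\mathbb N^3$.

For nonzero homogeneous $b,b'\in B$, the difference $\tilde b\,\tilde b'-\widetilde{bb'}$ lies in $(\Omega_1,\Omega_2)$. Its terms have the same total degree as $bb'\neq0$ but a smaller exponent of $t$, so they have smaller weight. Since $\Omega_1,\Omega_2$ are central, it follows that
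$$\operatorname{lt}(aa')=\operatorname{lt}(a)\operatorname{lt}(a')\qquad(a,a'\in A\setminus\{0\}). \tag{4.1}$$

**Lemma 3.** *Let $I$ be a nonzero left ideal of $A$. If $q\in Q$ and $qI\subseteq I$, then $q\in A$.*

*Proof.* The set $A'=\{q\in Q: qI\subseteq I\}$ is a ring containing $A$. For $p\in E$, define the nonnegative integer
$$\mu(p)=\min\{v_p(\operatorname{lt}c):\ 0\neq c\in I\}.$$

Let $0\ne q\in A'$. Write $q=a_1^{-1}a_2$ with $a_1,a_2\in A$, and put
$$g=\operatorname{lt}(a_1)^{-1}\operatorname{lt}(a_2)=ft^mX^iY^j.$$
We claim that $g\in\Gamma^+$. Applying (4.1) to $a_1(qc)=a_2c$ gives
$$\operatorname{lt}(qc)=g\operatorname{lt}(c)\qquad(0\ne c\in I). \tag{4.2}$$
Iterating, we get $g^k\operatorname{lt}(c)\in\Gamma^+$ for all $k\ge0$. This forces $m,i,j\ge0$. Now choose $c$ attaining the minimum $\mu(p+m\tau)$. Then (4.2) and (2.1) give
$$\mu(p)\le v_p(g)+\mu(p+m\tau). \tag{4.3}$$

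A complete linear system of degree four on $E$ has no base points. So for each $p$ there is an $x\in A_1$ with $v_p(\bar x)=0$. Applied to $x\in A'$, inequality (4.3) reads $\mu(p)\le\mu(p+\tau)$. Hence
$$\mu(p)\le\mu(p+\tau)\le\dots\le\mu(p+n\tau)=\mu(p),$$
and $\mu$ is constant on each $\tau$-orbit. For an arbitrary nonzero $q\in A'$, (4.3) now says that $v_p(g)\ge0$ for all $p$. This proves the claim.

Suppose that $A'\neq A$. Fix $0\ne c\in I$, and choose $q\in A'\setminus A$ so that $\operatorname{lt}(qc)$ has least possible weight. By the claim, its monomial $g$ equals $\operatorname{lt}(a)$ for some $a\in A$. By (4.1) and (4.2), $qc$ and $ac$ have the same leading term. Then $q-a\in A'\setminus A$, and $\operatorname{lt}((q-a)c)$ has smaller weight. This is a contradiction. ∎

**Proof of part (2).** Let $A''$ be an order in $Q$ that contains $A$ and is equivalent to $A$. Thus $aA''b\subseteq A$ for some $a,b\in Q^\times$. We must show that $A''=A$.

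Since $Q=AF$, there is a nonzero $y\in Z$ with $ya^{-1},\,b^{-1}y\in A$. Then
$$I=y^2A''=(ya^{-1})(aA''b)(b^{-1}y)$$
is a nonzero left ideal of $A$, and $A''I\subseteq I$. Lemma 3 gives $A''=A$. ∎

## 5. Finiteness over the center

**Proof of part (1).** Let $e_1,\dots,e_N$ be an $F$-basis of $Q$. Since $Q\otimes_FQ^{\mathrm{op}}\cong\operatorname{End}_F(Q)$, each coordinate function $e_i^*:Q\to F\subseteq Q$ has the form $x\mapsto\sum_k a_kxb_k$ with $a_k,b_k\in Q$. Clearing central denominators, we find $0\ne y\in Z$ with
$$y\,e_i^*(A)\subseteq A\cap F=Z\qquad\text{for all } i.$$
After replacing each $e_i$ by $e_i/y$, we have
$$A\subseteq Ze_1\oplus\dots\oplus Ze_N.$$
It therefore suffices to show that $Z$ is noetherian.

Let $\mathfrak d$ be the ideal of $Z$ generated by the determinants $\det(a_1,\dots,a_N)$ with $a_k\in A$, computed in this basis. It is nonzero because $A$ spans $Q$ over $F$. For $a\in A$, let $\operatorname{tr}(a)\in F$ be the trace of left multiplication by $a$ on $Q$. The linear algebra identity
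$$\operatorname{tr}(a)\det(a_1,\dots,a_N)=\sum_{k=1}^N\det(a_1,\dots,aa_k,\dots,a_N)$$
shows that $\operatorname{tr}(a)\,\mathfrak dA\subseteq\mathfrak dA$. By Lemma 3, $\operatorname{tr}(a)\in A\cap F=Z$.

Thus $\frac1N\operatorname{tr}:A\to Z$ is a $Z$-linear map that restricts to the identity on $Z$. It follows that $\mathfrak aA\cap Z=\mathfrak a$ for every ideal $\mathfrak a$ of $Z$. Since $A$ is noetherian, so is $Z$. ∎

This completes the proof of the Theorem.
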